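# Maximality of coactions is an algebraic property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliszewski, Muhly, Quigg and Williams proved that the dual coaction on the C\*-algebra of a separable saturated Fell bundle over a locally compact group is maximal. Buss and Echterhoff removed both hypotheses. We prove a duality theorem for every coaction $(A,\delta)$ of every locally compact group $G$:
$$A\rtimes_\delta G\rtimes_{\hat\delta}G\cong C^*(A_c)\otimes\mathcal K(L^2(G)).$$
Here $C^*(A_c)$ is the enveloping C\*-algebra of the abstract \*-algebra of compactly supported elements of $A$. This gives algebraic necessary and sufficient conditions for maximality. We deduce that, for any Fell bundle over a locally compact Hausdorff groupoid with Haar system, every continuous cocycle into $G$ induces a maximal coaction. The main tool is a sum-of-squares lemma. It also shows that all \*-representations of Fell bundle convolution algebras are automatically continuous, which answers a question of Huang.

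## 1. Introduction

Let $\delta$ be a coaction of a locally compact group $G$ on a C\*-algebra $A$, and put $\mathcal K=\mathcal K(L^2(G))$. The coaction is *maximal* if the canonical surjection
$$\Phi:A\rtimes_\delta G\rtimes_{\hat\delta}G\to A\otimes\mathcal K$$
is injective.

### Previously known results

* Kaliszewski, Muhly, Quigg and Williams [KMQW, Theorem 8.1] proved that the dual coaction on $C^*(G,\mathcal A)$ is maximal when $\mathcal A$ is a separable saturated Fell bundle over $G$. The strongest later version I know is due to Buss and Echterhoff [BE2, Theorem 3.1], and covers every Fell bundle over $G$.
* For **discrete** $G$, a coaction is maximal exactly when $A$ is the full cross-sectional algebra of its spectral Fell bundle [EKQ, §4]. A second characterization, also only for discrete groups, is given in [BE2]. For general $G$, a coaction need not come from a Fell bundle. Its maximalization is constructed in [EKQ] and [BE1], with a norm obtained from the full double crossed product itself.
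* Groupoid cocycles with values in a **discrete** group induce coactions [KQR], [Ho]. For Fell bundles over second countable groupoids, Hossain [Ho, Theorem 3.27] identifies the algebra with that of a Fell bundle over the discrete group. Maximality then follows from [EKQ].
* Huang [Hu] asked whether every \*-representation of the convolution algebra $C_c(G,A)$ of a C\*-dynamical system is $L^1$-contractive. He proved this for discrete $G$ and left it open otherwise, including for abelian and compact groups. Automatic continuity is also known for étale groupoids and their Fell bundles [CZ], [HH], [N]. For general groupoids, the boundedness theorems of [MW] and [BHM] assume continuity in the inductive limit topology.

### New results

Let $B(G)=C^*(G)^*$ be the Fourier–Stieltjes algebra and let $B_c(G)=B(G)\cap C_c(G)$. Put
$$\omega\cdot a=(\mathrm{id}\otimes\omega)\delta(a),\qquad A_c=\{\omega\cdot a:\omega\in B_c(G),\ a\in A\}.$$
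Then $A_c$ is a dense \*-subalgebra of $A$ (Section 4).

A *\*-representation* of a \*-algebra $D$ is an algebra homomorphism $\pi$ into the linear operators on a pre-Hilbert space such that $\langle\eta,\pi(d)\xi\rangle=\langle\pi(d^*)\eta,\xi\rangle$. We assume no boundedness, continuity or nondegeneracy. Set
$$\|d\|_{\max}=\sup_\pi\|\pi(d)\|\in[0,\infty].$$
If this is always finite, $C^*(D)$ denotes the corresponding Hausdorff completion. We write $\tilde D=\mathbb C1\oplus D$.

**Theorem A.** *Let $(A,\delta)$ be any coaction of any locally compact group $G$. Then $C^*(A_c)$ exists, and the natural surjection $q:C^*(A_c)\to A$ is the maximalization map. There is an isomorphism*
$$A\rtimes_\delta G\rtimes_{\hat\delta}G\cong C^*(A_c)\otimes\mathcal K$$
*that carries $\Phi$ to $q\otimes\mathrm{id}$. Moreover, the following are equivalent.*

1. *$\delta$ is maximal.*
2. *Every \*-representation of $A_c$ is contractive for the norm of $A$.*
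3. *There is a dense \*-subalgebra $D\subseteq A_c$ with $B_c(G)\cdot D\subseteq D$ such that every \*-homomorphism from $D$ to a C\*-algebra is contractive for the norm of $A$.*
4. *Every element of $\tilde A_c$ that is positive and invertible in $\tilde A$ is a finite sum $\sum x_i^*x_i$ with $x_i\in\tilde A_c$.*

Now let $\mathcal G$ be a locally compact Hausdorff groupoid with Haar system. Let $\mathcal B$ be an upper semicontinuous Fell bundle over $\mathcal G$ in the sense of [BHM], not necessarily saturated or separable.

**Theorem B.** *For every continuous homomorphism $c:\mathcal G\to G$ into a locally compact group, there is a unique coaction $\delta_c$ of $G$ on $C^*(\mathcal G,\mathcal B)$ with*
$$\omega\cdot f=(\omega\circ c)f\qquad(\omega\in B(G),\ f\in\Gamma_c(\mathcal G,\mathcal B)).$$
*This coaction is maximal.*

The case $\mathcal G=G$, $c=\mathrm{id}$ is the theorem of [KMQW] and [BE2]. Theorem B also covers coactions that are not dual to any Fell bundle over $G$ (Example 7.1).

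**Theorem C.** *Every \*-representation $\pi$ of $\Gamma_c(\mathcal G,\mathcal B)$ satisfies $\|\pi(f)\|\le\|f\|_I$. For a Fell bundle over a group, with the modular function included in the involution as usual, every \*-representation satisfies $\|\pi(f)\|\le\|f\|_1$.*

Applied to semidirect-product bundles, Theorem C answers Huang's question affirmatively for all locally compact groups.

The new idea behind all three theorems is Lemma 3.1. If $x$ is supported in a small set, then $x^*x$ is supported near the identity, wherever that small set lies. This lets us solve a quadratic equation inside a single Banach space of elements with fixed support.

## 2. Conventions and quoted facts

Tensor products of C\*-algebras are minimal, and inner products are linear in the second variable. As in [KMQW], a coaction is an injective nondegenerate homomorphism $\delta:A\to M(A\otimes C^*(G))$ that satisfies the coaction identity and
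$$\overline{\operatorname{span}}\ \delta(A)(1\otimes C^*(G))=A\otimes C^*(G).\tag{2.1}$$

**Slices.** For $T\in B(H\otimes H')$ and $\eta,\xi\in H'$, put $T_{\eta,\xi}=J_\eta^*TJ_\xi$, where $J_\xi h=h\otimes\xi$. We use the following elementary fact.

**(S)** Let $t:H'\times H'\to B(H)$ be sesquilinear, and suppose $\|[t(e_i,e_j)]\|\le C$ for every finite orthonormal family $(e_i)$. Then there is a unique operator $T$ with $T_{\eta,\xi}=t(\eta,\xi)$, and $\|T\|\le C$.

For a unitary representation $U$ of $G$, write $U_{\eta,\xi}(t)=\langle\eta,U_t\xi\rangle$. The left and right regular representations are $\lambda$ and $\rho$.

**Fourier algebra** [Ey]. Every element of $B_c(G)$ has the form $\lambda_{\eta,\xi}$. If $K$ is compact and $O\supseteq K$ is open, some element of $B_c(G)$ is supported in $O$ and equals $1$ near $K$. Consequently, for a finite open cover $(O_i)$ of $K$, there are $\omega_i\in B_c(G)$ supported in $O_i$ with $\sum\omega_i=1$ near $K$.

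**Crossed products** [EKQR, Appendix A], [EKQ]. Represent $A$ faithfully and nondegenerately on $H_A$, and put $\delta_U=(\mathrm{id}\otimes U)\circ\delta$. Then
$$\delta_U(a)_{\eta,\xi}=U_{\eta,\xi}\cdot a.\tag{2.2}$$
We abbreviate $1\otimes M_\varphi$ (multiplication by $\varphi$) and $1\otimes\rho$ to $M_\varphi$ and $\rho$. Then
$$A\rtimes_\delta G=\overline{\operatorname{span}}\{\delta_\lambda(a)M_\varphi:a\in A,\ \varphi\in C_0(G)\},\qquad\hat\delta_t=\operatorname{Ad}\rho_t.$$
The surjection $\Phi$ is the integrated form of the pair consisting of the inclusion map and $\rho$.

**Maximalizations** [EKQ, Theorem 3.3]. For every coaction $(A,\delta)$ there are a maximal coaction $(A^m,\delta^m)$ and an equivariant surjection $q:A^m\to A$ such that $q\rtimes G$ is an isomorphism.

## 3. A sum-of-squares lemma

**Lemma 3.1.** *Let $D$ be a \*-algebra and let $E\subseteq D$ be a linear subspace with a complete norm $|\cdot|$. Suppose there are linear maps $T_1,\dots,T_n:E\to D$ and a constant $C>0$ such that, for all $x,y\in E$,*
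$$\sum_iT_ix=x,\qquad Q(x,y):=\sum_i(T_ix)^*(T_iy)\in E,\qquad|Q(x,y)|\le C|x||y|.$$
*If $b\in E$ and $t>nC|b|$, then $t1+\frac12(b+b^*)$ is a sum of $n$ elements $z^*z$ with $z\in\tilde D$. Consequently,*
$$\|b\|_{\max}\le2nC|b|.$$

*Proof.* Replacing $b$ by $nb/t$, we may assume $t=n$, so that $C|b|<1$. On the closed ball of radius $|b|$ in $E$, consider
$$x\mapsto\tfrac12\bigl(b-Q(x,x)\bigr).$$
This map preserves the ball, since $\frac12(|b|+C|b|^2)\le|b|$. It has Lipschitz constant at most $C|b|<1$, since
$$Q(x,x)-Q(y,y)=Q(x,x-y)+Q(x-y,y).$$
It therefore has a fixed point $x$, which satisfies $b=2x+Q(x,x)$. As $Q(x,x)$ is self-adjoint,
$$\sum_i(1+T_ix)^*(1+T_ix)=n1+x+x^*+Q(x,x)=n1+\tfrac12(b+b^*).$$
This proves the first assertion.

Now let $\pi$ be a \*-representation, extended unitally to $\tilde D$. Applying the first assertion to $\zeta b$ for all scalars $\zeta$ of modulus one gives
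$$|\langle\xi,\pi(b)\xi\rangle|\le nC|b|\,\|\xi\|^2.$$
Polarization gives $\|\pi(b)\|\le2nC|b|$. ∎

## 4. Compactly supported elements

Fix a coaction $(A,\delta)$. By (2.1), $\omega\cdot a$ lies in $A$. The coaction identity and injectivity of $\delta$ give $(\omega\psi)\cdot a=\omega\cdot(\psi\cdot a)$ and $1\cdot a=a$. The map $a\mapsto\omega\cdot a$ has completely bounded norm at most $\|\omega\|$. Also $(\omega\cdot a)^*=\omega^\sharp\cdot a^*$, where $\omega^\sharp(t)=\overline{\omega(t^{-1})}$.

For compact $K\subseteq G$, define the closed subspace
$$A_K=\{a\in A:\psi\cdot a=0\text{ for every }\psi\in B(G)\text{ vanishing near }K\}.$$
The following properties are immediate:

* $A_K^*=A_{K^{-1}}$;
* $\omega\cdot A\subseteq A_{\operatorname{supp}\omega}$ for $\omega\in B_c(G)$;
* $\omega\cdot a=a$ if $a\in A_K$ and $\omega=1$ near $K$.

Hence $A_c=\bigcup_KA_K$, and this is a linear subspace.

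It is dense. Indeed, fix $0\ne\omega\in B_c(G)$. The surjection $\mathrm{id}\otimes\omega:A\otimes C^*(G)\to A$ sends $\delta(a)(1\otimes g)$, for $g\in C_c(G)$, to $\omega'\cdot a$. Here $\omega'(t)=\int\omega(tt')g(t')\,dt'$ belongs to $B_c(G)$. Density now follows from (2.1).

Support calculations of the next kind go back to Mansfield [M]. We give a proof for full coactions.

**Lemma 4.1.** *For compact $K,L\subseteq G$ we have $A_KA_L\subseteq A_{KL}$. In particular, $A_c$ is a \*-algebra.*

*Proof.* Let $a\in A_K$ and $b\in A_L$, and let $\psi=U_{\eta,\xi}\in B(G)$ vanish near $KL$. Choose $\omega=\lambda_{\beta,\alpha}$ and $\omega'=\lambda_{\beta',\alpha'}$ in $B_c(G)$, equal to $1$ near $K$ and $L$ respectively. Take their supports so small that $\psi$ vanishes on $(\operatorname{supp}\omega)(\operatorname{supp}\omega')$.

Put $V=U\otimes\lambda$. Comparing slices by means of (2.2) gives
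$$J_\beta^*\delta_V(a)J_\alpha=\delta_U(\omega\cdot a)=\delta_U(a),\qquad J_{\beta'}^*\delta_V(b)J_{\alpha'}=\delta_U(b).$$
With $R=1\otimes|\alpha\rangle\langle\beta'|$, acting on the space of $V$, it follows that
$$\psi\cdot(ab)=J_{\eta\otimes\beta}^*\,\delta_V(a)(1\otimes R)\delta_V(b)\,J_{\xi\otimes\alpha'}.\tag{4.1}$$

Let $P$ and $P'$ be the projections onto the closed spans of the $V$-orbits of $\eta\otimes\beta$ and $\xi\otimes\alpha'$. For all $t,t'\in G$,
$$\langle\eta\otimes\beta,\,V_tRV_{t'}(\xi\otimes\alpha')\rangle=\psi(tt')\omega(t)\omega'(t')=0.$$
Thus $PRP'=0$. Both $1\otimes P$ and $1\otimes P'$ commute with $\delta_V(A)$, so we may replace $R$ by $PRP'$ in (4.1). Hence $\psi\cdot(ab)=0$. ∎

**Proposition 4.2.** *The seminorm $\|\cdot\|_{\max}$ of $A_c$ is finite. For each compact $K$ there is a constant $C_K$ such that $\|\pi|_{A_K}\|_{cb}\le C_K$ for every \*-representation $\pi$ of $A_c$. If $a=a^*\in A_c$, then $t1+a$ is a finite sum of elements $z^*z$, $z\in\tilde A_c$, for all large $t$.*

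*Proof.* Enlarge $K$ so that it is a neighbourhood of $e$, and choose an open set $O\ni e$ with $O^{-1}O\subseteq K$. Choose $\omega_1,\dots,\omega_n\in B_c(G)$ whose sum is $1$ near $K$, and whose supports $K_i$ each lie in a left translate of $O$. Then $K_i^{-1}K_i\subseteq K$. By Lemma 4.1,
$$(\omega_i\cdot x)^*(\omega_i\cdot y)\in A_K\qquad(x,y\in A).$$

For $d\ge1$, apply Lemma 3.1 to $D=M_d(A_c)$ and $E=M_d(A_K)$, with the norm of $M_d(A)$. Take $T_i$ to be the entrywise action of $\omega_i$. The constant $C=\sum\|\omega_i\|^2$ works for every $d$. All the assertions follow, with $C_K=2nC$. ∎

## 5. Proof of Theorem A

The next proposition turns the local bounds $C_K$ into the global bound $1$.

**Proposition 5.1.** *If $\delta$ is maximal, then every \*-representation $\pi$ of $A_c$ is contractive.*

*Proof.* By Proposition 4.2, we may assume that $\pi$ takes values in $B(H)$ for a Hilbert space $H$.

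*Step 1: amplification.* Let $A_K\otimes\mathcal K$ denote the closed span of the corresponding elementary tensors. An element of $A\otimes\mathcal K$ is the norm limit of its compressions by $1\otimes P$, as $P$ runs through the finite-rank projections. It therefore belongs to $A_K\otimes\mathcal K$ exactly when all its slices belong to $A_K$. Define
$$\mathcal M_K=\{T\in B(H_A\otimes L^2(G)):\ T(1\otimes k),\ (1\otimes k)T\in A_K\otimes\mathcal K\text{ for all }k\in\mathcal K\}.$$
This is a norm-closed $B(L^2(G))$-bimodule containing $A_K\otimes\mathcal K$, and $\mathcal M_K^*=\mathcal M_{K^{-1}}$.

For $S\in\mathcal M_K$, $T\in\mathcal M_L$ and $k\in\mathcal K$, we have the norm limit
$$ST(1\otimes k)=\lim_P\,S(1\otimes P)\,T(1\otimes k).\tag{5.1}$$
By Lemma 4.1, and by taking adjoints, this gives $\mathcal M_K\mathcal M_L\subseteq\mathcal M_{KL}$. So $\mathcal M=\bigcup_K\mathcal M_K$ is a \*-algebra.

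By (S) and Proposition 4.2, we can define $\tilde\pi:\mathcal M\to B(H\otimes L^2(G))$ by
$$\tilde\pi(T)_{\eta,\xi}=\pi(T_{\eta,\xi}),$$
and $\tilde\pi$ is bounded on each $\mathcal M_K$. It is a \*-preserving $B(L^2(G))$-bimodule map.

It is also multiplicative. For an orthonormal basis $(e_i)$ of $L^2(G)$, the expansion
$$(ST)_{\eta,\xi}=\sum_iS_{\eta,e_i}T_{e_i,\xi}$$
converges in norm, as in (5.1). Its terms lie in $A_{KL}$, where $\pi$ is bounded. So $\pi$ may be applied term by term.

*Step 2: a covariant representation.* Put $X=A\rtimes_\delta G$. For a relatively compact open set $O\subseteq G$, put
$$\begin{aligned}X_O&=\overline{\operatorname{span}}\{M_\varphi xM_{\varphi'}:x\in X,\ \varphi,\varphi'\in C_c(O)\}\\&=\overline{\operatorname{span}}\{M_\varphi\delta_\lambda(a)M_{\varphi'}:a\in A,\ \varphi,\varphi'\in C_c(O)\}.\end{aligned}$$
These form an increasing family of C\*-subalgebras of $X$ with dense union.

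We claim that $X_O\subseteq\mathcal M_K$ for $K=\overline O\,\overline O^{-1}$. Let $T=M_\varphi\delta_\lambda(a)M_{\varphi'}$ be a generator. Since $\lambda(C^*(G))\mathcal K$ has dense span in $\mathcal K$, (2.1) shows that $T(1\otimes k)$ and $(1\otimes k)T$ lie in $A\otimes\mathcal K$. Moreover,
$$T_{\eta,\xi}=\lambda_{\bar\varphi\eta,\,\varphi'\xi}\cdot a,$$
and this coefficient function is supported in $K$. The claim follows.

A \*-homomorphism defined on a C\*-algebra is contractive. Hence $\tilde\pi$ is contractive on every $X_O$, and its restriction to $\bigcup X_O$ extends to a \*-homomorphism $\sigma:X\to B(H\otimes L^2(G))$. The union of the $X_O$ is $\hat\delta$-invariant, so the bimodule property gives
$$\sigma(\hat\delta_t(x))=\rho_t\sigma(x)\rho_t^*.$$
Thus $(\sigma,\rho)$ is a covariant pair, possibly degenerate. Since $\delta$ is maximal, we obtain a \*-homomorphism
$$\Theta=(\sigma\rtimes\rho)\circ\Phi^{-1}:A\otimes\mathcal K\to B(H\otimes L^2(G)).$$
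By construction, $\Theta$ agrees with $\tilde\pi$ on
$$Z=\operatorname{span}\{M_\varphi\delta_\lambda(a)M_{\varphi'}\rho(g):a\in A,\ \varphi,\varphi',g\in C_c(G)\}\subseteq\mathcal M.$$
This is a dense subspace of $A\otimes\mathcal K$, because $\Phi$ is onto.

*Step 3: identifying $\Theta$.* For $\omega\in B_c(G)$, consider the bounded map
$$m_\omega:A\otimes\mathcal K\to A_{\operatorname{supp}\omega}\otimes\mathcal K,\qquad a\otimes k\mapsto(\omega\cdot a)\otimes k.$$
Comparing slices shows that
$$m_\omega\bigl(M_\varphi\delta_\lambda(a)M_{\varphi'}\rho(g)\bigr)=M_\varphi\delta_\lambda(\omega\cdot a)M_{\varphi'}\rho(g).$$
So $m_\omega(Z)\subseteq Z$. The bounded maps $\Theta\circ m_\omega$ and $\tilde\pi\circ m_\omega$ therefore agree on $Z$, and hence everywhere.

Given $a\in A_c$, choose $\omega\in B_c(G)$ with $\omega\cdot a=a$. Then $\Theta(a\otimes k)=\pi(a)\otimes k$ for all $k\in\mathcal K$. It follows that $\|\pi(a)\|\le\|a\|$. ∎

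*Proof of Theorem A.* Let $q:A^m\to A$ be a maximalization. It is a surjective $B(G)$-module map, so $q((A^m)_c)=A_c$.

Suppose $q(a)=0$. Then $q\rtimes G$ annihilates $\delta^m_\lambda(a)M_\varphi$ for every $\varphi\in C_0(G)$. Since $q\rtimes G$ is injective, $\delta^m_\lambda(a)=0$. By (2.2), $\omega\cdot a=0$ for every $\omega\in B_c(G)$. If $a\in(A^m)_c$, this forces $a=0$. Thus $q$ restricts to a \*-isomorphism $(A^m)_c\cong A_c$.

Proposition 5.1, applied to $A^m$, now gives
$$A^m=C^*((A^m)_c)\cong C^*(A_c).$$
Under this identification, $q$ is the natural surjection onto $A$. On generators we have
$$\Phi_A\circ(q\rtimes G\rtimes G)=(q\otimes\mathrm{id})\circ\Phi_{A^m}.$$
Both $q\rtimes G\rtimes G$ and $\Phi_{A^m}$ are isomorphisms, which proves the duality statement. It also proves (1)⇔(2), since each condition says that $q$ is injective.

(2)⇒(3). Take $D=A_c$.

(3)⇒(2). Let $\pi$ be a \*-representation of $A_c$. It acts by bounded operators by Proposition 4.2, so it is contractive on $D$. Let $a\in A_c$. Choose $\omega\in B_c(G)$ with $\omega\cdot a=a$, and choose $d_j\in D$ with $d_j\to a$. The elements $\omega\cdot d_j$ lie in $D\cap A_{\operatorname{supp}\omega}$ and converge to $a$. Since $\pi$ is bounded on $A_{\operatorname{supp}\omega}$,
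$$\|\pi(a)\|=\lim_j\|\pi(\omega\cdot d_j)\|\le\|a\|.$$

(4)⇒(2). Apply (4) to $t1-a^*a$ with $t>\|a\|^2$.

(2)⇒(4). This is the standard separation argument for archimedean cones; see [O]. Let $\Sigma$ be the convex cone of finite sums $\sum x_i^*x_i$ in $\tilde A_c$. By Proposition 4.2, $1$ is an algebraic interior point of $\Sigma$ in the real vector space of self-adjoint elements.

Suppose $x=x^*\in\tilde A_c$ is not in $\Sigma$. The Hahn–Banach theorem gives a hermitian linear functional $\phi$ on $\tilde A_c$ with
$$\phi(\Sigma)\subseteq[0,\infty),\qquad\phi(1)=1,\qquad\phi(x)\le0.$$
By (2), its GNS representation extends to a unital representation of $\tilde A$. So $\phi$ extends to a state of $\tilde A$, and $x$ cannot be positive and invertible there. ∎

## 6. Proof of Theorem C

Write $\Gamma=\Gamma_c(\mathcal G,\mathcal B)$. Let $(\mu^v)$ be the left Haar system, and let $\mu_v$ be the image of $\mu^v$ under inversion. The operations on $\Gamma$ are
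$$(f*h)(x)=\int f(y)h(y^{-1}x)\,d\mu^{r(x)}(y),\qquad f^*(x)=f(x^{-1})^*.$$
In particular,
$$(h^**k)(x)=\int h(z)^*k(zx)\,d\mu_{r(x)}(z).\tag{6.1}$$
The norm $\|f\|_I$ is the larger of $\sup_v\int\|f\|\,d\mu^v$ and $\sup_v\int\|f\|\,d\mu_v$. The algebra $C^*(\mathcal G,\mathcal B)$ is the completion of $\Gamma$ in the largest C\*-norm dominated by $\|\cdot\|_I$.

### Step 1: automatic continuity

Let $K_0\subseteq\mathcal G$ be compact and put $L=r(K_0)\cup s(K_0)$. Choose a compact neighbourhood $N$ of $K_0\cup L$ in $\mathcal G$, and set
$$K=N\cap r^{-1}(L)\cap s^{-1}(L).$$
This is a compact set containing $K_0$. Let $E$ be the Banach space of continuous sections vanishing off $K$, with the supremum norm.

For $x\in K$, the unit $x^{-1}x$ lies in $L$, hence in the interior of $N$. So $K$ has a finite open cover $O_1,\dots,O_n$ with $O_i^{-1}O_i\subseteq N$. Choose $\varphi_i\in C_c(O_i)$ with $0\le\varphi_i\le1$ and $\sum\varphi_i=1$ on $K$. Put $T_if=\varphi_if$.

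For $f,h\in E$, formula (6.1) shows that $(T_if)^**(T_ih)$ vanishes off
$$(O_i\cap K)^{-1}(O_i\cap K)\subseteq N\cap r^{-1}(L)\cap s^{-1}(L)=K.$$
Its supremum norm is at most $\|f\|_\infty\|h\|_\infty\sup_v\mu_v(K)$, and the last factor is finite. Lemma 3.1 gives a constant $C_{K_0}$ with
$$\|f\|_{\max}\le C_{K_0}\|f\|_\infty\qquad(\operatorname{supp}f\subseteq K_0).\tag{6.2}$$
Thus $C^*(\Gamma)$ exists, and every \*-representation is continuous in the inductive limit topology.

### Step 2: the sharp bound

The $I$-norm bound now follows from the disintegration theorem of [BHM], or from [MW] in the separable saturated case. For completeness we give a direct proof. It is a version of the Cauchy–Schwarz argument underlying those theorems.

Let $Y=\{(y,z)\in\mathcal G\times\mathcal G:r(y)=r(z)\}$. Consider continuous compactly supported maps $F:Y\to\mathcal B$ with $F(y,z)\in\mathcal B_z$. For two such maps define $[F,F']\in\Gamma$ by
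$$[F,F'](x)=\iint F(y,z)^*F'(y,zx)\,d\mu^{r(z)}(y)\,d\mu_{r(x)}(z).$$

We claim that $[F,F]\ge0$ in $C^*(\Gamma)$. Suppose first that $F(y,z)=\sum_j\varphi_j(y)h_j(z)$, with $\varphi_j\in C_c(\mathcal G)$ and $h_j\in\Gamma$. The matrix $\bigl(\int\bar\varphi_i\varphi_j\,d\mu^v\bigr)_{ij}$ is positive and depends continuously on $v$. Let $(\gamma_{ij}(v))$ be its positive square root. By (6.1),
$$[F,F]=\sum_ik_i^**k_i,\qquad k_i=\sum_j(\gamma_{ij}\circ r)h_j.$$
By a partition of unity, a general $F$ is a uniform limit of such finite sums, with supports in a fixed compact set. The claim follows from (6.2).

Fix $f,h,k\in\Gamma$. Let $p\in C_c(\mathcal G)$ be nonnegative, and strictly positive on $\operatorname{supp}f$. Put $f_1=p^{-1/2}f\in\Gamma$, and
$$F(y,z)=p(y)^{1/2}k(z),\qquad F'(y,z)=f_1(y)h(y^{-1}z).$$
For a unit $v$, define
$$\alpha(v)=\int p\,d\mu^v,\qquad\beta(v)=\int f_1(y)^*f_1(y)\,d\mu_v(y).$$
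These are positive elements of the C\*-algebras $C_0(\mathcal G^{(0)})$ and $\Gamma_0(\mathcal G^{(0)},\mathcal B)$. Those algebras and their unitizations act on $\Gamma$ by $(\beta h)(z)=\beta(r(z))h(z)$. We have
$$[F,F']=k^**f*h,\qquad[F,F]=k^**(\alpha k),\qquad[F',F']=h^**(\beta h).$$
The first two identities are immediate from (6.1). For the third, substitute $y=zw^{-1}$ to obtain
$$[F',F'](x)=\iint h(w)^*f_1(zw^{-1})^*f_1(zw^{-1})h(wx)\,d\mu_{r(x)}(w)\,d\mu_{r(x)}(z).$$
Then integrate first in $z$, using right invariance of $(\mu_v)$.

With $\theta=(\|\beta\|1-\beta)^{1/2}$, we have
$$\|\beta\|\,h^**h-h^**(\beta h)=(\theta h)^**(\theta h)\ge0.$$
The same argument applies to $\alpha$. For a state $\phi$ of $C^*(\Gamma)$, the Cauchy–Schwarz inequality for the positive form $\phi([\cdot,\cdot])$ therefore gives
$$|\phi(k^**f*h)|^2\le\|\alpha\|\,\|\beta\|\,\phi(k^**k)\,\phi(h^**h).$$
This bounds the norm of $f$ in every GNS representation. Hence
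$$\|f\|_{\max}^2\le\Bigl(\sup_v\int p\,d\mu^v\Bigr)\Bigl(\sup_v\int_{\operatorname{supp}f}\frac{\|f\|^2}{p}\,d\mu_v\Bigr).\tag{6.3}$$

Now restrict to those $p$ with $p>\|f(\cdot)\|$ on $\operatorname{supp}f$. The second factor in (6.3) is then at most $\|f\|_I$. These $p$ form a downward directed family, and by upper semicontinuity their pointwise infimum is $\|f(\cdot)\|$. Since the $\mu^v$ are Radon measures, $\int p\,d\mu^v$ decreases to $\int\|f\|\,d\mu^v$ for each $v$.

For $\varepsilon>0$, the compact sets
$$\Bigl\{v:\int p\,d\mu^v\ge\|f\|_I+\varepsilon\Bigr\}$$
thus decrease to the empty set, so one of them is empty. It follows that $\|f\|_{\max}\le\|f\|_I$.

Finally, let $\mathcal G$ be a group with modular function $\Delta$. The map $f\mapsto\Delta^{1/2}f$ is a \*-isomorphism from the section algebra with the modular involution onto $\Gamma$. Also $d\mu_e=\Delta^{-1}d\mu^e$. Apply (6.3) to $\Delta^{1/2}f$, with $p$ decreasing to $\|f(\cdot)\|$. The first factor tends to $\|f\|_1$ and the second is at most $\|f\|_1$. This proves the last assertion of Theorem C. ∎

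## 7. Proof of Theorem B

Put $A=C^*(\mathcal G,\mathcal B)$. By Theorem C, $A=C^*(\Gamma)$. Uniqueness of $\delta_c$ holds because slice maps separate points and $\Gamma$ is dense.

**Construction.** Represent $A$ faithfully and nondegenerately on $H_A$. Let $u$ be a unitary representation of $G$ on $H_u$ that has every element of $B(G)$ as a coefficient, and identify $C^*(G)$ with its image under $u$.

The spaces $M_d(\mathcal B_x)$, normed by $\|b\|=\|b^*b\|^{1/2}$, form a Fell bundle with section algebra $M_d(\Gamma)$. Theorem C for this bundle gives
$$\|[F_{ij}f]\|_{M_d(A)}\le\|f\|_I\sup_{x\in\operatorname{supp}f}\|F(x)\|$$
for every $f\in\Gamma$ and every continuous $F:\mathcal G\to M_d(\mathbb C)$.

Now let $F:\mathcal G\to B(H_u)$ be bounded and strongly continuous. By (S) there is an operator $f\boxtimes F$ on $H_A\otimes H_u$ with
$$(f\boxtimes F)_{\eta,\xi}=\langle\eta,F(\cdot)\xi\rangle f,\qquad\|f\boxtimes F\|\le\|f\|_I\sup_{x\in\operatorname{supp}f}\|F(x)\|.\tag{7.1}$$
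Define $\delta_c(f)=f\boxtimes(u\circ c)$. Comparing slices gives $\delta_c(f)^*=\delta_c(f^*)$.

For a finite-rank projection $P$ on $H_u$, the $(\eta,\xi)$-slice of $\delta_c(f)(1\otimes P)\delta_c(h)$ is the section
$$x\mapsto\int\langle\eta,\,u_{c(y)}Pu_{c(y^{-1}x)}\xi\rangle\,f(y)h(y^{-1}x)\,d\mu^{r(x)}(y).$$
As $P$ increases to $1$, it converges to the identity uniformly on the compact set $\{u_{c(z)}\xi:z\in\operatorname{supp}h\}$. So these sections converge in the $I$-norm to $(u_{\eta,\xi}\circ c)(f*h)$. Thus $\delta_c$ is multiplicative, and it extends to a \*-homomorphism $A\to B(H_A\otimes H_u)$.

**The coaction axioms.** Let $z\in C^*(G)$. Then $\delta_c(f)(1\otimes z)=f\boxtimes F$, where $F(x)=u_{c(x)}z$. This $F$ is norm continuous with values in $C^*(G)$. On $\operatorname{supp}f$ it is therefore a uniform limit of sums $\sum\varphi_iz_i$, with $\varphi_i\in C_c(\mathcal G)$ and $z_i\in C^*(G)$. Since $f\boxtimes(\varphi_iz_i)=\varphi_if\otimes z_i$, estimate (7.1) gives
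$$\delta_c(f)(1\otimes z)\in A\otimes C^*(G).$$
Together with its adjoint, this shows that $\delta_c(A)\subseteq M(A\otimes C^*(G))$.

Given $\varepsilon>0$, choose a finite partition of unity $(\varphi_i)$ on $\operatorname{supp}f$ and points $x_i$ such that
$$\|u_{c(x)}u_{c(x_i)}^*z-z\|<\varepsilon\qquad(x\in\operatorname{supp}\varphi_i).$$
By (7.1),
$$\Bigl\|\sum_i\delta_c(\varphi_if)(1\otimes u_{c(x_i)}^*z)-f\otimes z\Bigr\|\le\varepsilon\|f\|_I.$$
This proves (2.1), and hence also nondegeneracy of $\delta_c$ as a homomorphism.

By construction, $(\mathrm{id}\otimes\omega)\delta_c(f)=(\omega\circ c)f$. Taking $\omega=1$ gives a left inverse for $\delta_c$, so it is injective. When applied to $f$ and sliced by $\omega\otimes\omega'$, both sides of the coaction identity give $((\omega\omega')\circ c)f$. Therefore $\delta_c$ is a coaction.

**Maximality.** The dense \*-subalgebra $\Gamma$ is invariant under $B(G)$. It lies in $A_c$, because $\omega\cdot f=f$ whenever $\omega\in B_c(G)$ equals $1$ on $c(\operatorname{supp}f)$. By Theorem C, it satisfies condition (3) of Theorem A. Hence $\delta_c$ is maximal. ∎

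The strategy of this last step, mapping the section algebra into the maximalization and then using universality, is that of [BE2] for bundles over groups.

**Example 7.1.** Suppose $G$ is not discrete. Choose positive definite functions $\omega_j\in B_c(G)$ with $\omega_j(e)=1$ and supports shrinking to $\{e\}$. For the dual coaction of a Fell bundle $\mathcal A$ over $G$,
$$\|\omega_j\cdot f\|\le\|\omega_jf\|_1\to0\qquad(f\in\Gamma_c(G,\mathcal A)).$$
Since $\|\omega_j\|=1$, it follows that $\omega_j\cdot a\to0$ for every $a\in C^*(G,\mathcal A)$. On a unital algebra, however, $\omega_j\cdot1=1$. So no coaction of $G$ on a nonzero unital C\*-algebra is the dual coaction of a Fell bundle over $G$.

Theorem B nevertheless applies to every étale Hausdorff groupoid with compact unit space and every continuous cocycle into $G$. For instance, let a discrete group $\Lambda$ act on $\mathbb T^d$, $d\ge2$, by $C^1$ diffeomorphisms. The derivative cocycle $c(\gamma,x)=D\gamma(x)$ gives a maximal coaction of the nonamenable group $GL_d(\mathbb R)$ on the full crossed product $C(\mathbb T^d)\rtimes\Lambda$. This coaction is not among those treated in [KMQW] or [BE2].
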